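\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem*{TheoB}{Theorem}
\theoremstyle{definition}
\newtheorem{Sit}[Le]{Situation}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Bem}[Le]{Remark}

\title[Failure of Steenbrink-type vanishing]{Steenbrink-type vanishing fails for strongly $F$-regular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F17; Secondary 13A35, 14B05, 14F10}

\begin{document}

\begin{abstract}
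We construct, in every characteristic $p \leq 37$, a strongly $F$-regular isolated hypersurface singularity $X$ of dimension three and a log resolution $\pi: Y \to X$ with exceptional divisor $E$ such that $R^2\pi_\ast \Omega^1_Y(\log E)(-E) \neq 0$. This gives a negative answer to a question of Kawakami, who expected this sheaf to vanish for $F$-pure threefolds in characteristic $p > 5$.

We also show that the corresponding vanishing fails in every positive characteristic once the dimension is at least $\log_2(3p)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal complex variety of dimension $n \geq 2$ and let $\pi: Y \to X$ be a log resolution with reduced exceptional divisor $E$. A theorem of Steenbrink (\cite{steenbrink}) states that $R^j \pi_\ast \Omega^i_Y(\log E)(-E) = 0$ for $i + j > n$. For log canonical $X$, Greb, Kebekus, Kov\'acs and Peternell proved (\cite[Theorem 14.1]{gkkp}) that
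\begin{equation}
\label{Vanishing}
R^{n-1} \pi_\ast \Omega^i_Y(\log E)(-E) = 0
\end{equation}
holds for every $i$, including the values $i = 0$ and $i = 1$ which lie outside of Steenbrink's range. This is one of the main tools in their proof of the extension theorem for differential forms.

In characteristic $p > 0$ the role of log canonical singularities is played by $F$-pure singularities, and that of klt singularities by the smaller class of strongly $F$-regular singularities. Much is now known about local vanishing for these classes in dimension three. Baudin, Kawakami and R\"osler (\cite{bkr}) showed that strongly $F$-regular threefolds have rational singularities. In \cite{kawakamilocal} Kawakami considers three-dimensional sharply $F$-pure pairs in characteristic $p > 5$ and log resolutions whose exceptional divisor supports a relatively ample divisor. In this setting he proves \eqref{Vanishing} for $i = 0, 2, 3$. He expects it to hold for all $i$ and describes the remaining case $i = 1$ as widely open (\cite[Section 1.2]{kawakamilocal}).

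There is good evidence for this expectation. For an isolated singularity the case $i = 1$ of \eqref{Vanishing} implies that $(n-1)$-forms on the smooth locus extend to $Y$ with logarithmic poles, and Kawakami has since established this extension property for all normal $F$-pure varieties in every characteristic (\cite[Theorem A]{kawakamiforms}). In particular, the known failures of extension for $(n-1)$-forms (see \cite{graf} and \cite[Theorem D]{kawakamiforms}) do not bear on the question, and no counterexample can be obtained by exhibiting a form that does not extend. We show that the expectation is nevertheless false, even for strongly $F$-regular hypersurfaces.

\begin{TheoB}[Theorem \ref{MainTheorem}]
Let $k$ be an algebraically closed field of characteristic $p > 0$ and let $n \geq 3$. Assume that $p \leq 37$ or that $3p \leq 2^n$. Then there are a strongly $F$-regular variety $X$ of dimension $n$ over $k$ with a single isolated hypersurface singularity and a log resolution $\pi: Y \to X$, whose reduced exceptional divisor $E$ supports a $\pi$-ample divisor, such that
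\[ R^{n-1} \pi_\ast \Omega^1_Y(\log E)(-E) \neq 0. \]
The same non-vanishing holds for every log resolution of $X$ that dominates $Y$.
\end{TheoB}

For instance, in characteristic $37$ one may take a neighborhood of the origin in the hypersurface
\[ x^2 + y^3 + z^7 + t^{37} + t^{35} z = 0. \]
We make no claim about threefolds in characteristic $p \geq 41$. Our construction yields no $F$-pure threefolds there (Remark \ref{LimitOfConstruction}).

The starting point is an inseparable cover $t^p + f(x_1, \ldots, x_n) = 0$. As observed by Koll\'ar (\cite{kollar}), the forms $\pm dx_1 \wedge \cdots \wedge \widehat{dx_i} \wedge \cdots \wedge dx_n/\partial_i f$ glue on such a cover. If $f$ is weighted homogeneous of degree larger than the sum of the weights, then the resulting form has a non-logarithmic pole on the weighted blow-up, and the cover is not $F$-pure. We add a term $g$ of higher weight to the equation, in the manner of Artin's singularity $x^2 + y^3 + t^5 + t^4 y$ in characteristic five (\cite{artin}). The forms then cease to glue. However, if the weight of $g$ is large enough, then their \emph{polar parts} still glue, and by duality this suffices to contradict \eqref{Vanishing}. On the other hand, $g$ can only make the singularity $F$-pure if its weight is small enough. The point of this paper is that the two requirements are compatible. To reach $p = 37$ in dimension three we choose $g$ so that it enters the relevant coefficient in Fedder's criterion only once. The exponents $(2,3,7)$ that we use for most primes are those of the extremal sum $\frac{1}{2} + \frac{1}{3} + \frac{1}{7} = \frac{41}{42}$, which also accounts for the bound $p > 41$ in the work of Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa on quasi-$F$-splittings of klt threefolds (\cite{kttwyy}).

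The paper is organized as follows. Section \ref{SectionPreliminaries} recalls a criterion for strong $F$-regularity and the description of the dual of \eqref{Vanishing} in terms of polar parts. In Section \ref{SectionResolution} we introduce our hypersurfaces and resolve them by a toric modification, so that no general resolution theorem is needed. The polar part is constructed in Section \ref{SectionPolarPart}, which gives the non-vanishing (Theorem \ref{NonVanishing}). In Section \ref{SectionExamples} we find strongly $F$-regular members of the family and deduce the theorem above.

\subsection*{Conventions}
We work over an algebraically closed field $k$ of characteristic $p > 0$ and write $F$ for the Frobenius. Varieties are integral. A \emph{log resolution} of a normal variety $X$ is a projective birational morphism $\pi: Y \to X$ such that $Y$ is smooth and the reduced exceptional locus $E$ is a simple normal crossing divisor. For a prime divisor $T$ on $Y$ we denote the associated valuation by $v_T$. We write $\partial_i$ for $\partial/\partial x_i$ and $\dlog u$ for $du/u$.

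\section{$F$-regularity and polar parts}
\label{SectionPreliminaries}

A domain $R$ of finite type over $k$ is \emph{$F$-pure} if $R \to F_\ast R$ splits as a map of $R$-modules. It is \emph{strongly $F$-regular} if for every $c \neq 0$ there is $e \geq 1$ such that the map $R \to F^e_\ast R$, $1 \mapsto c$, splits. By a theorem of Hochster and Huneke (\cite[Theorem 3.3]{hochsterhuneke}) it is enough to check this for a single $c \neq 0$ such that $R_c$ is regular.

Let $P = k[x_0, \ldots, x_n]$, let $\fm = (x_0, \ldots, x_n)$ and let $\fm^{[p]} = (x_0^p, \ldots, x_n^p)$. Fedder's criterion (\cite{fedder}) says that a hypersurface $V(h)$ through the origin is $F$-pure there if and only if $h^{p-1} \notin \fm^{[p]}$. We will use the following well-known variant.

\begin{Le}
\label{FedderLemma}
Let $h \in \fm$ and assume that the origin has an open neighborhood in $V(h)$ which is integral and smooth away from the origin. If $x_l h^{p-1} \notin \fm^{[p]}$ for some $l$, then the origin has a strongly $F$-regular affine open neighborhood in $V(h)$.
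\end{Le}
\begin{proof}
Let $\kappa: F_\ast P \to P$ be the $P$-linear map that sends $(x_0 \cdots x_n)^{p-1}$ to $1$ and every other monomial with all exponents less than $p$ to $0$. By assumption there is a monomial $u$ such that $(x_0 \cdots x_n)^{p-1}$ has non-zero coefficient in $u x_l h^{p-1}$. The map $\varphi(s) = \kappa(u h^{p-1} s)$ preserves the ideal $(h)$, and $\varphi(x_l)$ has non-zero constant term. Hence, if $\Spec R$ is a small enough neighborhood of the origin in $V(h)$, then $\varphi$ induces an $R$-linear map $F_\ast R \to R$ that sends $x_l$ to a unit, and $R_{x_l}$ is regular. The theorem of Hochster and Huneke now applies with $c = x_l$.
\end{proof}

Next, let $\pi: Y \to X$ be a log resolution of a normal variety of dimension $n \geq 2$. Fix a closed point $o \in X$ and write $E_0$ for its reduced preimage. Grothendieck duality combined with local duality (see \cite[p.~188]{lipman}) gives the following statement: if $\mathcal{F}$ is a locally free coherent sheaf on $Y$, then $H^j_{E_0}(Y, \mathcal{F})$ is the Matlis dual of the stalk at $o$ of $R^{n-j} \pi_\ast (\mathcal{F}^\vee \otimes \omega_Y)$.

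\begin{Le}
\label{PolarPartLemma}
Suppose that we are given open subsets $U_i \subseteq Y$ that cover $E_0$ and rational $(n-1)$-forms $\eta_i$ on $Y$ such that
\begin{enumerate}[(a)]
\item each $\eta_i$ is regular on $U_i \setminus E_0$,
\item each $\eta_i - \eta_j$ is a section of $\Omega^{n-1}_Y(\log E)$ over $U_i \cap U_j$,
\item some $\eta_i$ is not a section of $\Omega^{n-1}_Y(\log E)$ over $U_i$.
\end{enumerate}
Then the stalk of $R^{n-1} \pi_\ast \Omega^1_Y(\log E)(-E)$ at $o$ is non-zero.
\end{Le}
\begin{proof}
Put $\mathcal{F} = \Omega^{n-1}_Y(\log E)$ and let $\iota: Y \setminus E_0 \to Y$ be the inclusion. As $\mathcal{F}$ is torsion-free we have $\mathcal{H}^0_{E_0}(\mathcal{F}) = 0$, and therefore
\[ H^1_{E_0}(Y, \mathcal{F}) = H^0(Y, \mathcal{H}^1_{E_0}(\mathcal{F})) = H^0(Y, \iota_\ast \iota^\ast \mathcal{F}/\mathcal{F}). \]
The sheaf $\iota_\ast \iota^\ast \mathcal{F}/\mathcal{F}$ is supported on $E_0$. By (a) and (b) the classes of the $\eta_i$ glue to a global section of it, and this section is non-zero by (c). The wedge product is a perfect pairing
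\[ \Omega^1_Y(\log E) \otimes \Omega^{n-1}_Y(\log E) \longrightarrow \omega_Y(E), \]
so that $\mathcal{F}^\vee \otimes \omega_Y \cong \Omega^1_Y(\log E)(-E)$. We conclude by duality.
\end{proof}

\section{Perturbed Brieskorn--Pham hypersurfaces}
\label{SectionResolution}

In this section we introduce the family of singularities that contains our examples and construct a log resolution for each of its members.

\begin{Sit}
\label{Setup}
Let $n \geq 3$, put $a_0 = p$ and let $a_1, \ldots, a_n \geq 2$ be integers prime to $p$ such that
\[ \eps = 1 - \sum_{i=1}^n \frac{1}{a_i} > 0. \]
Note that the index $0$ is omitted from this sum. The \emph{weight} of a monomial $x_0^{b_0} \cdots x_n^{b_n}$ is $\sum_{i=0}^n b_i/a_i$. In particular, $x_1 \cdots x_n$ has weight $1 - \eps$. We call $g \in k[x_0, \ldots, x_n]$ \emph{admissible} if all of its monomials have weight at least $1 + \eps$. For an admissible $g$ we set
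\[ h = x_0^p + x_1^{a_1} + \cdots + x_n^{a_n} + g, \qquad \fa = (x_0^{p}, x_1^{a_1}, \ldots, x_n^{a_n}), \]
and we denote the origin by $o$. We also write $h_i = x_i \partial_i h$. Thus
\begin{equation}
\label{LogDerivatives}
h_0 = x_0 \partial_0 g \quad \text{and} \quad h_i = a_i x_i^{a_i} + x_i \partial_i g \quad \text{for } 1 \leq i \leq n,
\end{equation}
and each of the polynomials $x_i \partial_i g$ is again admissible.
\end{Sit}

If $v$ is a valuation that is non-negative on the $x_i$, then $v(x_i) \geq v(\fa)/a_i$ for all $i$. Consequently
\begin{equation}
\label{WeightEstimate}
v(u) \geq \lambda \, v(\fa) \quad \text{for every monomial $u$ of weight at least $\lambda$.}
\end{equation}

\begin{Le}
\label{Generators}
In Situation \ref{Setup} let $Z$ be a smooth variety with a morphism to $\mathbb{A}^{n+1}$ such that $\fa \cO_Z$ is invertible. Let $y \in Z$ be a point lying over $o$ and let $e$ be a generator of $\fa \cO_{Z,y}$. Then the following hold.
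\begin{enumerate}[(i)]
\item For every admissible polynomial $g'$ the function $g'/e$ is regular at $y$ and vanishes there.
\item If $i \geq 1$ and $x_i^{a_i}$ generates $\fa \cO_{Z,y}$, then so does $h_i$.
\item If $h/e$ vanishes at $y$, then $x_i^{a_i}$ generates $\fa \cO_{Z,y}$ for some $i \geq 1$.
\end{enumerate}
\end{Le}
\begin{proof}
For every prime divisor $T$ through $y$ we have $v_T(g'/e) \geq \eps \, v_T(e) \geq 0$ by \eqref{WeightEstimate}. Hence $g'/e$ is regular at $y$. Since $y$ lies over $o$, the element $e$ is not a unit, so $v_T(e) > 0$ for at least one such $T$. This proves (i). Part (ii) follows from (i) and \eqref{LogDerivatives} because $a_i \neq 0$ in $k$.

In the situation of (iii) the sum $\sum_{i=0}^n x_i^{a_i}/e$ vanishes at $y$ by (i). At least one summand is a unit at $y$. Therefore at least two summands are units, and one of them has index $i \geq 1$.
\end{proof}

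The next proof is the usual toric resolution of a Newton non-degenerate hypersurface. We give the details since one of the exponents is equal to the characteristic.

\begin{Prop}
\label{ToricResolution}
In Situation \ref{Setup} the point $o$ has an open neighborhood $X$ in $V(h)$ which is a normal variety and is smooth away from $o$. There is a log resolution $\pi: Y \to X$, which is an isomorphism over $X \setminus \{o\}$, such that $\fa \cO_Y$ is invertible and $E$ supports a $\pi$-ample divisor. Moreover, $E$ has a component $S$ with the following properties.
\begin{enumerate}[(i)]
\item One has $v_S(x_i^{a_i}) = v_S(\fa) > 0$ for $0 \leq i \leq n$.
\item The residues of the functions $x_i^{a_i}/x_0^p$ generate a subfield of $k(S)$ of transcendence degree $n-1$ over $k$.
\item The forms $\dlog x_0, \dlog x_2, \ldots, \dlog x_n$ are a basis of $\Omega^1_Y(\log E)$ at the generic point of $S$.
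\end{enumerate}
\end{Prop}
\begin{proof}
Let $w \in \mathbb{Z}^{n+1}$ be the primitive vector on the ray through $(1/a_0, \ldots, 1/a_n)$ and take the star subdivision of the positive orthant at $w$. Its maximal cones are the sets
\[ \{ b \in \mathbb{R}^{n+1}_{\geq 0} \, \vert \, a_i b_i \leq a_j b_j \text{ for all } j \}, \qquad 0 \leq i \leq n. \]
On the chart belonging to the $i$th cone the ideal $\fa$ is generated by $x_i^{a_i}$. Every fan has a smooth refinement which contains all of its smooth cones and for which the induced toric morphism is projective (\cite[Theorem 11.1.9]{cls}). We thus obtain a projective toric morphism $\rho: Z \to \mathbb{A}^{n+1}$ such that $Z$ is smooth, $\fa \cO_Z$ is invertible, and the fan of $Z$ contains the ray through $w$ and all proper faces of the orthant. It follows that $\rho$ is an isomorphism away from $o$ and that $D = \rho^{-1}(o)_{\mathrm{red}}$ is the union of the invariant divisors that belong to the new rays. Since $\mathbb{A}^{n+1}$ has trivial class group, any $\rho$-ample divisor is linearly equivalent to one supported on $D$.

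Let $Y' \subseteq Z$ be the divisor that is locally defined by $h/e$, where $e$ is one of the monomials $x_j^{a_j}$ and generates $\fa \cO_Z$. Fix a closed point $y \in Y' \cap D$. By Lemma \ref{Generators} there is $i \geq 1$ such that $h_i/e$ is a unit at $y$. The vector field $x_i \partial_i$ is regular on $Z$ and tangent to all torus orbits, and it multiplies $e$ by a constant $c$. Hence
\[ x_i \partial_i (h/e) = h_i/e - c \, h/e \]
does not vanish at $y$. This shows that $Y'$ is smooth at $y$ and meets the orbit of $y$ transversally. So $Y' + D$ has simple normal crossings in a neighborhood of $D$. In particular, $Y'$ is the strict transform of $V(h)$.

As $\rho$ is proper, we deduce that $V(h)$ is smooth in a punctured neighborhood of $o$. It is then normal at $o$ by Serre's criterion, and we can choose $X$ as claimed. Let $Y$ be the preimage of $X$ in $Y'$. The restriction $\pi$ of $\rho$ is a log resolution with $E = D \cap Y$, the ideal $\fa \cO_Y$ is invertible, and $E$ supports a $\pi$-ample divisor.

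It remains to find $S$. Let $O$ be the orbit that belongs to the ray through $w$. This is an $n$-dimensional torus with character lattice $w^\perp$, and along $O$ we may take $e = x_0^p$. The characters $u_i = x_i^{a_i}/e$ for $1 \leq i \leq n$ span a sublattice of finite index in $w^\perp$, so they define a finite surjective morphism $O \to \mathbb{G}_m^n$. By Lemma \ref{Generators} (i) the intersection $Y \cap O$ is the preimage of the hypersurface $1 + u_1 + \cdots + u_n = 0$. Let $S$ be the closure of one of its components. Then (i) and (ii) are clear.

Along $O$ the sheaf $\Omega^1_Z(\log D)$ is free on $\dlog x_0, \ldots, \dlog x_n$. By transversality, $\Omega^1_Y(\log E)$ is the quotient of its restriction to $Y$ by the relation
\[ d(h/e)\vert_Y = \sum_{i=0}^n \frac{h_i}{e} \dlog x_i. \]
The coefficient $h_1/e$ is a unit along $O$ by Lemma \ref{Generators} (ii). This proves (iii).
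\end{proof}

\section{A non-trivial polar part}
\label{SectionPolarPart}

We now show that \eqref{Vanishing} fails for $i = 1$ on every hypersurface of Situation \ref{Setup}. No assumption on $F$-singularities is needed for this.

Let $X$ be as in Proposition \ref{ToricResolution}. By Proposition \ref{ToricResolution} (i) and Lemma \ref{Generators} (ii), none of the functions $x_0, \ldots, x_n, h_1, \ldots, h_n$ vanishes identically on $X$. For $1 \leq i \leq n$ we may therefore define a rational $(n-1)$-form on $X$ by
\begin{equation}
\label{Forms}
\eta_i = (-1)^i \, \frac{dx_1 \wedge \cdots \wedge \widehat{dx_i} \wedge \cdots \wedge dx_n}{\partial_i h} = (-1)^i \, \frac{x_1 \cdots x_n}{h_i} \bigwedge_{\substack{1 \leq l \leq n \\ l \neq i}} \dlog x_l.
\end{equation}

\begin{Le}
\label{Difference}
For $1 \leq i < j \leq n$ one has
\[ \eta_i - \eta_j = (-1)^{i+j+1} \, \frac{h_0 \, x_1 \cdots x_n}{h_i h_j} \, \dlog x_0 \wedge \bigwedge_{\substack{1 \leq l \leq n \\ l \neq i,j}} \dlog x_l. \]
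\end{Le}
\begin{proof}
Let $\theta$ be the wedge product, in increasing order, of the $dx_l$ with $1 \leq l \leq n$ and $l \neq i, j$. Then
\[ dx_j \wedge \theta = (-1)^{i+j} \, \partial_i h \cdot \eta_i \quad \text{and} \quad dx_i \wedge \theta = (-1)^{i+j+1} \, \partial_j h \cdot \eta_j. \]
On $X$ we have $dh = 0$, and the relation $dh \wedge \theta = 0$ reads
\[ \partial_0 h \, dx_0 \wedge \theta + (-1)^{i+j} \, \partial_i h \, \partial_j h \cdot (\eta_i - \eta_j) = 0. \]
Solving for $\eta_i - \eta_j$ and substituting $dx_l = x_l \dlog x_l$ yields the formula.
\end{proof}

\begin{Theo}
\label{NonVanishing}
In Situation \ref{Setup} let $X$ be as in Proposition \ref{ToricResolution}, or any smaller open neighborhood of $o$. Let $\pi: Y \to X$ be any log resolution such that $\fa \cO_Y$ is invertible. Then the stalk of $R^{n-1} \pi_\ast \Omega^1_Y(\log E)(-E)$ at $o$ is non-zero.
\end{Theo}
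\begin{proof}
The fiber $E_0$ over $o$ is the zero set of $\fa \cO_Y$, so it is a union of components of $E$. For $1 \leq i \leq n$ let $U_i \subseteq Y$ be the open set on which both $x_i^{a_i}$ and $h_i$ generate $\fa \cO_Y$. Since $h = 0$ on $Y$, Lemma \ref{Generators} shows that the $U_i$ cover $E_0$. We check the three conditions of Lemma \ref{PolarPartLemma} for the forms \eqref{Forms}.

On $U_i \setminus E_0$ the ideal $\fa \cO_Y$ is trivial, so $h_i = x_i \partial_i h$ is a unit there. Then $\partial_i h$ is a unit as well, and the first expression in \eqref{Forms} gives (a).

For (b) let $i < j$. Since $\Omega^{n-1}_Y(\log E)$ is locally free we may argue in codimension one. By (a) we only have to consider the generic point of a component $T$ of $E_0$ that meets $U_i \cap U_j$. There every $\dlog x_l$ is a section of $\Omega^1_Y(\log E)$. The polynomial $h_0$ is admissible by \eqref{LogDerivatives}; this is the point at which the exponent $a_0 = p$ is used. From \eqref{WeightEstimate} we get
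\[ v_T\Big( \frac{h_0 \, x_1 \cdots x_n}{h_i h_j} \Big) \geq \big( (1 + \eps) + (1 - \eps) - 2 \big) \, v_T(\fa) = 0. \]
Together with Lemma \ref{Difference} this proves (b).

For (c) consider the valuation $v_S$ of Proposition \ref{ToricResolution} and let $y \in E_0$ be its center on $Y$. One of the $x_j^{a_j}$ generates $\fa \cO_{Y,y}$. By Proposition \ref{ToricResolution} (i) the quotients $x_i^{a_i}/x_j^{a_j} \in \cO_{Y,y}$ have valuation zero, so they are units. Proposition \ref{ToricResolution} (ii) now implies that the residue field of $y$ has transcendence degree $n - 1$. Thus $y$ is the generic point of a component of $E_0$ and $\cO_{Y,y}$ is the valuation ring of $v_S$. The stalk of $\Omega^1_Y(\log E)$ at $y$ depends only on this ring. So Proposition \ref{ToricResolution} (iii) shows that $\dlog x_2 \wedge \cdots \wedge \dlog x_n$ is part of a basis of $\Omega^{n-1}_Y(\log E)_y$. Finally, $y \in U_1$ by Lemma \ref{Generators} (ii), and
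\[ v_S\Big( \frac{x_1 \cdots x_n}{h_1} \Big) = (1 - \eps) \, v_S(\fa) - v_S(\fa) < 0. \]
By the second expression in \eqref{Forms}, $\eta_1$ does not lie in $\Omega^{n-1}_Y(\log E)_y$.
\end{proof}

\section{Strongly $F$-regular perturbations}
\label{SectionExamples}

What is left is to choose the exponents $a_i$ and an admissible $g$ for which Lemma \ref{FedderLemma} applies. Its hypothesis on the singular locus is always satisfied by Proposition \ref{ToricResolution}.

\begin{Prop}
\label{OneFactor}
Let $p$ be odd and let $a_1, \ldots, a_n$ and $\eps$ be as in Situation \ref{Setup}. Write $p - 1 = a_i q_i + r_i$ with $0 \leq r_i < a_i$ for $1 \leq i \leq n$, and assume that
\[ q_1 + \cdots + q_n = p - 2 \quad \text{and} \quad \eps \leq \frac{p-2}{p^2}. \]
Then $g = x_0^{p-2} x_1^{r_1} \cdots x_n^{r_n}$ is admissible and $V(h)$ is strongly $F$-regular near $o$.
\end{Prop}
\begin{proof}
We have $\sum_{i=1}^n r_i/a_i = (p-1)(1 - \eps) - (p-2) = 1 - (p-1)\eps$. The weight of $g$ is therefore
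\[ \frac{p-2}{p} + 1 - (p-1) \eps \; \geq \; p \eps + 1 - (p-1) \eps \; = \; 1 + \eps. \]

Next we compute the coefficient of $x_0^{p-2} (x_1 \cdots x_n)^{p-1}$ in $h^{p-1}$. Looking at the exponent of $x_0$, we see that a contribution to it cannot involve the term $x_0^p$ and must involve $g$ exactly once. It must then involve each $x_i^{a_i}$ exactly $q_i$ times. As $1 + q_1 + \cdots + q_n = p - 1$, the coefficient is
\[ \frac{(p-1)!}{q_1! \cdots q_n!}, \]
which is non-zero in $k$. Hence $x_0 h^{p-1} \notin \fm^{[p]}$, and Lemma \ref{FedderLemma} applies.
\end{proof}

\begin{Bsp}
\label{Threefolds}
Let $n = 3$ and write $(t, x, y, z)$ for $(x_0, x_1, x_2, x_3)$. The following table lists, for each odd prime $p \leq 37$, a choice of exponents and the resulting polynomial of Proposition \ref{OneFactor}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|c|c|l}
p & \eps & (q_1, q_2, q_3) & h \\ \hline
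3 & 1/20 & (1,0,0) & t^{3} + x^2 + y^4 + z^5 + t y^2 z^2 \\
5 & 1/42 & (2,1,0) & t^{5} + x^2 + y^3 + z^7 + t^{3} y z^4 \\
7 & 1/24 & (3,2,0) & t^{7} + x^2 + y^3 + z^8 + t^{5} z^6 \\
11 & 1/42 & (5,3,1) & t^{11} + x^2 + y^3 + z^7 + t^{9} y z^3 \\
13 & 1/42 & (6,4,1) & t^{13} + x^2 + y^3 + z^7 + t^{11} z^5 \\
17 & 1/42 & (8,5,2) & t^{17} + x^2 + y^3 + z^7 + t^{15} y z^2 \\
19 & 1/42 & (9,6,2) & t^{19} + x^2 + y^3 + z^7 + t^{17} z^4 \\
23 & 1/42 & (11,7,3) & t^{23} + x^2 + y^3 + z^7 + t^{21} y z \\
29 & 1/42 & (14,9,4) & t^{29} + x^2 + y^3 + z^7 + t^{27} y \\
31 & 1/42 & (15,10,4) & t^{31} + x^2 + y^3 + z^7 + t^{29} z^2 \\
37 & 1/42 & (18,12,5) & t^{37} + x^2 + y^3 + z^7 + t^{35} z
\end{array}
\]
In each row the exponents $a_1, a_2, a_3$ are prime to $p$ and $q_1 + q_2 + q_3 = p - 2$. The bound on $\eps$ reads $\frac{1}{20} \leq \frac{1}{9}$ for $p = 3$ and $\frac{1}{24} \leq \frac{5}{49}$ for $p = 7$. In the remaining rows it amounts to $p^2 \leq 42(p-2)$. This holds for $p = 5$ and for $p = 37$, and hence for all values in between.

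For $p = 2$ we take
\[ h = t^2 + x^3 + y^3 + z^5 + txy. \]
Here $\eps = \frac{2}{15}$, and $txy$ has weight $\frac{7}{6} > \frac{17}{15}$, so it is admissible. The polynomial $zh$ contains the monomial $txyz \notin \fm^{[2]}$. By Lemma \ref{FedderLemma} this hypersurface is strongly $F$-regular near $o$ as well.
\end{Bsp}

\begin{Bsp}
\label{LargeCharacteristic}
Let $p$ be odd and assume that $3p \leq 2^n$. Take $a_i = 2^i$ for $1 \leq i \leq n$, so that $\eps = 2^{-n}$, and let $g = x_0 x_1 \cdots x_{n-1}$. The weight of $g$ is
\[ \frac{1}{p} + 1 - 2 \eps \geq 1 + \eps, \]
so $g$ is admissible. The exponent of $x_0$ shows that the only contribution to the monomial $g^{p-1}$ in $h^{p-1}$ comes from choosing $g$ in all $p-1$ factors. Its coefficient is thus $1$. It follows that $x_n h^{p-1} \notin \fm^{[p]}$, and $V(h)$ is strongly $F$-regular near $o$ by Lemma \ref{FedderLemma}.
\end{Bsp}

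\begin{Bem}
\label{LimitOfConstruction}
For $n = 3$ no choice of exponents and of an admissible $g$ gives an $F$-pure singularity when $p \geq 41$. Indeed, suppose that $V(h)$ is $F$-pure at $o$. By Fedder's criterion some product of $p - 1$ terms of $h$ lies outside of $\fm^{[p]}$. This product does not involve $x_0^p$. It involves a term of $g$, since a monomial in $x_1, \ldots, x_n$ outside of $\fm^{[p]}$ has weight at most $(p-1)(1 - \eps) < p - 1$. Comparing its weight with that of $(x_0 \cdots x_n)^{p-1}$ we find
\[ p - 1 + \eps \leq (p-1) \Big( 1 - \eps + \frac{1}{p} \Big), \quad \text{that is,} \quad \eps \leq \frac{p-1}{p^2}. \]
For $n = 3$ one has the classical inequality $\eps \geq \frac{1}{42}$. So $p^2 \leq 42(p-1)$, which excludes $p \geq 41$.
\end{Bem}

Putting everything together, we arrive at our main result.

\begin{Theo}
\label{MainTheorem}
Let $n \geq 3$ and assume that $p \leq 37$ or that $3p \leq 2^n$. Then there are a strongly $F$-regular variety $X$ of dimension $n$ with a single isolated hypersurface singularity and a log resolution $\pi: Y \to X$, whose reduced exceptional divisor $E$ supports a $\pi$-ample divisor, such that
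\[ R^{n-1} \pi_\ast \Omega^1_Y(\log E)(-E) \neq 0. \]
The same non-vanishing holds for every log resolution of $X$ that dominates $Y$.

In particular, the vanishing expected in \cite[Section 1.2]{kawakamilocal} fails for every prime $p$ with $7 \leq p \leq 37$.
\end{Theo}
\begin{proof}
We first produce a polynomial $h$ as in Situation \ref{Setup} such that $V(h)$ is strongly $F$-regular near $o$. If $p > 37$, then Example \ref{LargeCharacteristic} provides one. If $p \leq 37$ and $n = 3$, we use Example \ref{Threefolds}. If $p \leq 37$ and $n > 3$, we add $x_4^a + \cdots + x_n^a$ to the polynomial of Example \ref{Threefolds}, where $a$ is prime to $p$ and $(n-3)/a < \eps$. This replaces $\eps$ by a smaller positive number, so $g$ remains admissible. It does not affect the coefficients in $h^{p-1}$ of monomials in $x_0, \ldots, x_3$, so Lemma \ref{FedderLemma} still applies.

Now let $\pi: Y \to X$ be the resolution of Proposition \ref{ToricResolution}, with $X$ small enough to be strongly $F$-regular. The ideal $\fa$ is invertible on $Y$ and hence on every log resolution that dominates $Y$. The non-vanishing follows from Theorem \ref{NonVanishing}.

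For the last assertion take $n = 3$. The variety $X$ is $F$-pure and Gorenstein, so $(X, 0)$ is a sharply $F$-pure pair with $K_X$ Cartier. Thus $X$ and $\pi$ satisfy the hypotheses made in \cite[Section 1.2]{kawakamilocal} as soon as $p > 5$.
\end{proof}

\end{document}
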